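\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\must}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\may}[1]{\stackrel{#1}{\dashrightarrow}}
\newcommand{\refs}{\sqsubseteq}
\newcommand{\May}{\mathrm{May}}
\newcommand{\Must}{\mathrm{Must}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ph}[2]{{#1}{:}{#2}}
\newcommand{\dia}[1]{\langle{#1}\rangle}

\title{Quotients of Modal Interface Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

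\begin{document}
\maketitle

\begin{abstract}
\noindent
L\"uttgen and Vogler's Modal Interface Automata (MIA) and their extension by
Bujtor et al., the Nondeterministic Modal Interfaces (NMI), are compositional
for parallel composition, conjunction and disjunction. However, the quotient,
which inverts parallel composition, is known only for NMI. It requires a
deterministic divisor, the absence of internal transitions and one particular
choice of alphabets.

This article treats the quotient without these restrictions. For MIA with sets
of initial states, the quotient of $P$ by $D$ always exists and has at most
$2^{|P||D|}$ states, which is optimal up to a constant factor in the exponent.
For NMI, with arbitrary alphabets and hiding, the solutions of every finite
quotient problem have a finite least upper bound. A quotient exists exactly if
this bound is itself a solution, and deciding this is EXPTIME-complete. Without
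hiding, a divisor admits quotients of all dividends if and only if an associated
lattice is lower bounded in the sense of McKenzie. This holds for every divisor
without disjunctive internal must-transitions, and it fails for a divisor with
three ordinary states.
\end{abstract}

\section{Introduction}

An interface theory lets a designer check that components fit together before
they are implemented. De~Alfaro and Henzinger's \emph{Interface
Automata}~\cite{dH05} do so by regarding an unexpected input as an error, while
Larsen's \emph{Modal Transition Systems} (MTS)~\cite{Lar90} separate required
from allowed behaviour. L\"uttgen and Vogler~\cite{LV13} combined the two in
\emph{Modal Interface Automata} (MIA). Their main result is that MIA-refinement
$\refs$ is a precongruence for parallel composition and that conjunction and
disjunction yield greatest lower and least upper bounds. Bujtor, Fendrich,
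L\"uttgen and Vogler~\cite{BFLV16} later dropped input-determinism and added
internal must-transitions, multicast communication and hiding. To keep the two
models apart, we call theirs \emph{Nondeterministic Modal Interfaces} (NMI).

Precongruence says that composition with a fixed component $D$ is monotone. For
top-down design one wants the stronger property that it has an adjoint. Given an
overall specification $P$, the \emph{quotient} of $P$ by the \emph{divisor} $D$
is an interface $Q$ such that
\[
  X \refs Q \quad\text{if and only if}\quad X \mid D \refs P .
\]
Thus, $Q$ describes precisely the components that complete $D$ to a system
satisfying $P$.

Quotients are known for deterministic Interface Automata~\cite{BR08} and in the
trace-based theories of Raclet et al.~\cite{RBB11} and Chilton et
al.~\cite{CJK14}. To our knowledge, the most general result for MIA-style
refinement is that of~\cite{BFLV16}; see also its adaptation to conformance
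testing in~\cite{LML16}. There, $P$ may be nondeterministic, but $D$ must be
deterministic, neither has internal transitions, nothing is hidden, and $X$
observes every action. Nondeterministic divisors have been handled for
disjunctive MTS, by Larsen and Xinxin~\cite{LX90} for process equations and by
Bene\v{s} et al.~\cite{BDF13} for specifications. These works use strong
refinement and have no communication errors. We borrow from them the idea that a
state of the quotient is a set of pairs of states and, from~\cite{BDF13}, the
use of several initial states.

We first show that MIA is closed under quotient, with no assumption on $P$
or~$D$ (cf.\ Sec.~\ref{sec:mia}). The compositionality theorem of~\cite{LV13}
is a corollary. Sets of initial states are the only addition to the model, and
they cannot be avoided.

The same statement is false for NMI, because a weak must-transition is a promise
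that has to be kept after a well-founded sequence of steps. Our main contribution
is to determine when it holds. We show that
(i)~the solutions $X$ of any finite quotient problem have a least upper bound
$Q^*$ with exponentially many states;
(ii)~a quotient, finite or infinite, exists if and only if $Q^*$ is a solution,
which is decidable in exponential time (cf.\ Sec.~\ref{sec:nmi}); and
(iii)~without hiding, $D$ admits quotients of all $P$ if and only if a lattice
$\Lat(D)$ is \emph{lower bounded}, a notion from the theory of free
lattices~\cite{McK72,FJN95} (cf.\ Sec.~\ref{sec:div}).
We also decide when one initial state suffices, and we extend the quotient
theorem of~\cite{BFLV16} within its original model. Finally, the exponential
size and time bounds are shown to be necessary (cf.\ Sec.~\ref{sec:lower}).

\section{Quotient for Modal Interface Automata}
\label{sec:mia}

We recall the setting of~\cite{LV13}, where we add initial states, and then
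construct the quotient. Throughout the article, alphabets are finite and
$A = I \cup O$ for disjoint sets $I$ of inputs and $O$ of outputs. The silent
action $\tau$ is not in $A$. We let $a$ range over $A$ and $\alpha$ over
$A \cup \{\tau\}$. A set \emph{meets} another if the two intersect.

\subsection{Modal Interface Automata}

\begin{defi}[Modal Interface Automaton, see~\cite{LV13}]
A \emph{MIA} consists of a state set $P$, initial states $P_0 \subseteq P$,
alphabets $I$ and $O$, \emph{must-transitions} $p \must{a} P'$ with
$\emptyset \ne P' \subseteq P$, and \emph{may-transitions} $p \may{\alpha} p'$.
We require that
\begin{enumerate}[(1)]
\item $p \must{a} P'$ implies $p \may{a} p'$ for all $p' \in P'$;
\item for $i \in I$, a state has at most one $i$-must-transition, and each of its
  $i$-may-transitions leads to a target of this must-transition.
\end{enumerate}
\end{defi}

\noindent
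We write $p \must{a}$ and $p \may{\alpha}$ if such a transition exists, and we
omit may-transitions implied by~(1) when describing automata. Let $\May_\tau(p)$
be the set of states reachable from $p$ by zero or more $\tau$-may-transitions.
For $o \in O$, let $\May_o(p)$ be the set of states reachable by such a sequence
followed by one $o$-may-transition.

\begin{defi}[MIA-Refinement~\cite{LV13}]
For MIAs with the same alphabets, $\refs$ is the largest relation on states such
that $p \refs q$ implies:
\begin{enumerate}[(i)]
\item if $q \must{a} Q'$, then $p \must{a} P'$ for some $P'$ each of whose states
  refines a state of $Q'$;
\item if $p \may{\alpha} p'$ and $\alpha \in O \cup \{\tau\}$, then
  $p' \refs q'$ for some $q' \in \May_\alpha(q)$.
\end{enumerate}
We write $P \refs Q$ if each state of $P_0$ refines some state of $Q_0$.
\end{defi}

\begin{defi}[Parallel Composition on MIA~\cite{LV13}]
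MIAs $X$ and $D$ are \emph{composable} if each shared action is an input of one
and an output of the other. The \emph{product} $X \otimes D$ has the unshared
inputs and outputs as its alphabets. Transitions with an unshared label or $\tau$
are interleaved. May-transitions $x \may{a} x'$ and $d \may{a} d'$ with a shared
label yield $(x,d) \may{\tau} (x',d')$.

A pair is an \emph{error} if one component may output a shared action for which
the other has no must-transition. It is \emph{compatible} if it cannot reach an
error by output- and $\tau$-may-transitions. The composition $X|D$ keeps the
compatible pairs, written $x|d$. Every transition that involves another pair is
deleted, as are the may-transitions underlying a deleted must-transition.
\end{defi}

\noindent
The other operators carry over to sets of initial states. If all defined states
$p \wedge q$ with $p \in P_0$ and $q \in Q_0$ are taken as initial, then
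$P \wedge Q$ is the greatest lower bound by~\cite[Sec.~4.1]{LV13}. The least
upper bound is the disjoint union.

\subsection{Quotient on MIA}

Fix MIAs $P$ and $D$, and alphabets $I_X$ and $O_X$ that are composable with
those of $D$ and for which $X \otimes D$ has the alphabets of $P$. The notation
$x|d \refs p$ includes that $x$ and $d$ are compatible. A MIA $X$ over these
alphabets is a \emph{solution} if, for all $x \in X_0$ and $d \in D_0$, there is
some $p \in P_0$ with $x|d \refs p$. A \emph{quotient} is a MIA that is refined
by the solutions and by nothing else.

A state of our quotient is a set $T \subseteq D \times P$. It stands for the
requirement that $x|d \refs p$ for all $(d,p) \in T$. We put
$T(d) = \{p \mid (d,p) \in T\}$.

\begin{defi}[Pre-Quotient on MIA]
A set $T$ is \emph{stable} if, for all $(d,p) \in T$:
\begin{enumerate}[(St1)]
\item $d \may{\alpha} d'$ with $\alpha \in (O_D \setminus A_X) \cup \{\tau\}$
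  implies that $T(d')$ meets $\May_\alpha(p)$;
\item $p \must{a} P'$ with $a \in A_D$ implies that there is some $d \must{a} D'$
  such that $T(d')$ meets $P'$ for all $d' \in D'$.
\end{enumerate}
For $\alpha \in A_X \cup \{\tau\}$, a stable set $T'$ is an
\emph{$\alpha$-successor} of $T$ if, for all $(d,p) \in T$:
\begin{enumerate}[(Su1)]
\item $\alpha \in (O_X \setminus A_D) \cup \{\tau\}$ implies that $T'(d)$ meets
  $\May_\alpha(p)$;
\item $\alpha \in I_X \setminus A_D$ and $p \must{\alpha} P'$ imply that $T'(d)$
  meets $P'$;
\item $\alpha \in A_X \cap A_D$ and $d \may{\alpha} d'$ imply that $T'(d')$ meets
  $\May_\tau(p)$;
\item $\alpha \in O_X \cap I_D$ implies $d \must{\alpha}$.
\end{enumerate}
Set $T$ \emph{demands} $i \in I_X$ if $d \may{i}$ or $p \must{i}$ for some
$(d,p) \in T$. The \emph{pre-quotient} has the stable sets as states and the
following transitions, where target sets may still be empty:
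\medskip

\noindent
\begin{tabular}{@{}lll@{}}
(May) & $T \may{\alpha} T'$ & if $T'$ is an $\alpha$-successor of $T$ and,\\
 & & in case $\alpha \in I_X$, $T$ demands $\alpha$\\
(IMust) & $T \must{i} \{T' \mid T \may{i} T'\}$ & if $T$ demands $i$\\
(OMust) & $T \must{o} \{T' \mid T \may{o} T',\ T'(d) \text{ meets } P'\}$
 & if $o \in O_X$, $(d,p) \in T$, $p \must{o} P'$
\end{tabular}
\end{defi}

\begin{defi}[Quotient on MIA]
The set $F$ of \emph{inconsistent} states is the least set that contains $T$
whenever $T \must{a} \mc{B}$ for some $\mc{B} \subseteq F$. We obtain $P/D$ by
deleting these states, their transitions and their occurrences in target sets.
A remaining state $T$ is initial if $T(d)$ meets $P_0$ for all $d \in D_0$.
\end{defi}

\noindent
No target set of $P/D$ is empty, and Rules~(May) and~(IMust) ensure the condition
on inputs. Hence, $P/D$ is a MIA.

\begin{thm}[$/$ is Quotient]
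\label{thm:mia}
For all MIAs $P$ and $D$, the MIA $P/D$ is a quotient. If $P$ and $D$ are finite,
it has at most $2^{|P||D|}$ states and is computable in exponential time.
\end{thm}

\noindent
The proof uses a description of $x|d \refs p$ that avoids pruning.

\begin{lem}
\label{lem:mia}
The set $\{(x,d,p) \mid x|d \refs p\}$ is the largest set $\mc{R}$ such that, for
all $(x,d,p) \in \mc{R}$, the following hold in $X \otimes D$:
\begin{enumerate}[(C1)]
\item $(x,d)$ is not an error;
\item $p \must{a} P'$ implies that there is some $(x,d) \must{a} S$ such that each
  $(x',d') \in S$ has some $p' \in P'$ with $(x',d',p') \in \mc{R}$;
\item $(x,d) \may{\alpha} (x',d')$ with $\alpha \in O_P \cup \{\tau\}$ implies
  $(x',d',p') \in \mc{R}$ for some $p' \in \May_\alpha(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Pruning only deletes transitions, and it spares the output- and
$\tau$-transitions of compatible pairs. So the stated set satisfies (C1)--(C3).
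Conversely, for any such $\mc{R}$, all pairs occurring in $\mc{R}$ are compatible
by (C1) and~(C3). Thus, the must-transitions in~(C2) survive pruning, and
$\mc{R}$ yields a refinement relation.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:mia}]
\emph{Every solution refines $P/D$:} For any MIA $X$, let
$t(x) = \{(d,p) \mid x|d \refs p\}$. This set is stable by (C2) and~(C3). If
$x \may{\alpha} x'$, then $t(x')$ is an $\alpha$-successor of $t(x)$. Indeed,
(Su1) and~(Su3) follow from~(C3), and (Su4) follows from~(C1). Condition~(Su2)
follows from~(C2), since $x'$ is a target of the only $\alpha$-must-transition
of~$x$.

Every transition $t(x) \must{a} \mc{B}$ of the pre-quotient is matched by some
$x \must{a} X'$ with $t(X') \subseteq \mc{B}$. For Rule~(OMust), this is~(C2).
For Rule~(IMust), $x$ has an $a$-must-transition by (C1) or~(C2), and all its
targets yield $a$-successors. Consequently, no $t(x)$ is inconsistent, and the
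pairs $(x,t(x))$ form a refinement relation. If $X$ is a solution, then $t$ maps
initial states to initial states.
\medskip

\noindent
\emph{Every refinement of $P/D$ is a solution:} It suffices to check (C1)--(C3)
for the triples $(x,d,p)$ such that $x \refs T$ and $(d,p) \in T$ for some state
$T$ of $P/D$. We distinguish who moves.
\begin{itemize}
\item Let $x \may{\alpha} x'$ with $\alpha \in O_X \cup \{\tau\}$. There are
  $T'' \in \May_\tau(T)$ and $T'$ with $x' \refs T'$, where $T' = T''$ if
  $\alpha = \tau$, and $T'' \may{\alpha} T'$ otherwise. Repeated use of~(Su1)
  gives $(d,p'') \in T''$ for some $p'' \in \May_\tau(p)$. This is~(C3) for
  $\alpha = \tau$. For an unshared output, (C3) follows from one more use
  of~(Su1). For a shared output, (Su4) excludes an error and (Su3) gives~(C3).
\item Let $d \may{i} d'$ with $i \in I_X$. Then $T$ demands $i$, so $x$ has an
  $i$-must-transition, which excludes an error. Every $x'$ with $x \may{i} x'$ is
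  a target of this transition and hence refines an $i$-successor of $T$. Now (C3)
  follows from~(Su3).
\item For the unshared outputs and $\tau$-transitions of $d$, (C3) is~(St1).
\end{itemize}
Finally, let $p \must{a} P'$. If $a \in A_D$, then (C2) is~(St2). Otherwise, $T$
has an $a$-must-transition all of whose targets $T'$ are such that $T'(d)$ meets
$P'$, by (OMust) or by (IMust) and~(Su2). The matching transition of $x$
gives~(C2). The size and time bounds are immediate from the construction.
\end{proof}

\noindent
The compositionality theorem of~\cite[Sec.~4.3]{LV13} is a special case.

\begin{cor}
If $x \refs y$ and if $y$ and $d$ are compatible, then $x|d \refs y|d$.
\end{cor}

\begin{proof}
Take $P = Y|D$ with initial state $y|d$, and $D_0 = \{d\}$. By
Thm.~\ref{thm:mia}, $y$ refines an initial state of $P/D$. So does $x$, and the
theorem applies again.
\end{proof}

\noindent
To see that several initial states are needed, let $D$ be a single state $d$ with
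a may-loop for output $c$, and let $X$ have outputs $a$ and $b$. For
$\sigma \in \{a,b\}$, let $p_\sigma$ have may-loops $\sigma$ and $c$, and let the
initial state of $P$ have may-transitions $\sigma$ and $c$ to $p_\sigma$. A single
$a$-loop is a solution, and so is a single $b$-loop. If both refine a state $q$,
then $q|d \may{c} q|d$ is matched by neither $p_a$ nor $p_b$. Thus, no quotient
has just one initial state. In general, there is such a quotient exactly if one
initial state of $P/D$ is refined by all the others.

\section{Quotient for Nondeterministic Modal Interfaces}
\label{sec:nmi}

In NMI, a must-transition can be matched after a sequence of internal
must-transitions, to which $X$ and $D$ both contribute. A set of pairs can record
that such a sequence is due, but not that it ends. We therefore construct the
best approximation of the quotient and then test it.

\subsection{Nondeterministic Modal Interfaces}

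\begin{defi}[Nondeterministic Modal Interface, see~\cite{BFLV16}]
An \emph{NMI} is defined like a MIA, but must-transitions can be labelled $\tau$
and Cond.~(2) is dropped. In addition, there is a \emph{universal state} $e$,
which occurs in transitions only as the target of input-may-transitions. We write
$P^-$ for $P \setminus \{e\}$.
\end{defi}

\noindent
For $S \subseteq P$, let $\pre_\alpha(S)$ be the set of all $p$ with
$p \must{\alpha} P'$ for some $P' \subseteq S$. Let $\cl(S)$ be the least superset
of $S$ that is closed under $\pre_\tau$. For $i \in I$ and $o \in O$, the states
having a weak must-transition into $S$ are
\[
 \Must_\tau(S) = \cl(S), \quad \Must_i(S) = \pre_i(\cl(S)), \quad
 \Must_o(S) = \cl(\pre_o(\cl(S))).
\]
For NMIs, $\May_\tau(p)$, $\May_i(p)$ and $\May_o(p)$ are the sets of states
reached from $p$ by may-paths labelled $\tau^*$, $i\tau^*$ and $\tau^* o \tau^*$,
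respectively.

\begin{defi}[NMI-Refinement~\cite{BFLV16}]
Relation $\refs$ is the largest one such that $p \refs q \ne e$ implies:
(i)~$p \ne e$;
(ii)~if $q \must{\alpha} Q'$, then $p \in \Must_\alpha(\down Q')$;
(iii)~if $p \may{\alpha} p'$, then $p' \refs q'$ for some
$q' \in \May_\alpha(q)$.
Here, $\down S$ is the set of states of $P$ that refine a state in $S$.
Refinement of automata is defined as for MIA.
\end{defi}

\noindent
Induction on the definition of $\cl$ shows that
\begin{equation}
\label{eq:transfer}
  p \refs q \text{ and } q \in \cl(S) \quad\text{imply}\quad p \in \cl(\down S).
\end{equation}

\begin{defi}[Parallel Composition and Hiding on NMI~\cite{BFLV16}]
Let $O_X \cap O_D = \emptyset$. The product $X \otimes D$ has outputs
$O_X \cup O_D$, and all other actions are inputs. For a shared action,
$x \must{a} X'$ and $d \must{a} D'$ yield $(x,d) \must{a} X' \times D'$, and
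likewise for may-transitions. All other transitions are interleaved.

A pair is an \emph{error} if a component is $e$, or if one component may output a
shared action for which the other has no must-transition. It is \emph{illegal} if
it can reach an error by output- and $\tau$-may-transitions, and \emph{legal}
otherwise. The composition $X \| D$ consists of the legal pairs and $e$. If a
legal pair has an $i$-may-transition to an illegal one, all its $i$-transitions
are replaced by one $i$-may-transition to $e$. We write $x \| d$ for $(x,d)$ if
this pair is legal, and for $e$ otherwise.

\emph{Hiding} a set $L$ of outputs renames them to $\tau$. We write $\otimes_L$
and $\|_L$ for product and composition followed by hiding, and $\alpha_L$ for the
label $\alpha$ after hiding.
\end{defi}

\noindent
We use the following result of~\cite{BFLV16}, referred to as
\emph{compositionality}: $\refs$ is a preorder, and $x \refs x'$ and $d \refs d'$
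imply $x \|_L d \refs x' \|_L d'$.

A \emph{quotient problem} consists of finite NMIs $P$ and $D$, alphabets $I_X$ and
$O_X$, and a set $L$ such that $X \|_L D$ has the alphabets of $P$. Solutions and
quotients are defined as before, with $\|_L$ in place of $|$, and they may be
infinite. We fix such a problem and make two conventions.
\begin{itemize}
\item Each state of $D^-$ is regarded as having a must-loop for every action in
  $A_X \setminus A_D$.
\item We add to $P$ a non-initial state $\top$ with $\top \may{o} \top$ for all
  outputs and $\top \may{i} e$ for all inputs. Then $x \|_L d \refs \top$ holds
  exactly if $(x,d)$ is legal.
\end{itemize}
Call $\alpha$ \emph{free} at $p$ if $p \may{\alpha} e$ and $p$ has no
$\alpha$-must-transition; only inputs can be free. Let $\nx_\alpha(p)$ be
$\May_\alpha(p)$ with $e$ replaced by $\top$. For a must-transition $k$ of $P$ and
a set $\mc{R}$ of triples, let $G_k$ be the set of all $(x,d)$ such that
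$(x,d,p') \in \mc{R}$ for some target $p'$ of $k$.

\begin{lem}
\label{lem:nmi}
The set $\{(x,d,p) \mid x \|_L d \refs p \ne e\}$ is the largest set
$\mc{R} \subseteq X^- \times D^- \times P^-$ such that, for all
$(x,d,p) \in \mc{R}$, the following hold in $X \otimes_L D$:
\begin{enumerate}[(S1)]
\item $(x,d)$ is not an error;
\item if $(x,d) \may{\alpha} (x',d')$ and $\alpha$ is not free at $p$, then
  $(x',d',p') \in \mc{R}$ for some $p' \in \nx_\alpha(p)$;
\item $(x,d) \in \Must_\alpha(G_k)$ for every $\alpha$-must-transition $k$ of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x \|_L d \refs p \ne e$, so that $(x,d)$ is legal. If $\alpha$ is not free at
$p$, then the $\alpha$-transitions of $(x,d)$ have not been replaced by a
transition to $e$: otherwise, either this transition or a must-transition of $p$
would be unmatched. Hence, all $\alpha$-successors are legal, and a match by $e$
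is also a match by $\top$. This gives~(S2). Condition~(S3) holds since every
must-transition of the composition is one of the product.

Conversely, let $\mc{R}$ satisfy (S1)--(S3). All pairs in $\mc{R}$ are legal by
(S1) and~(S2). Pruning changes neither the output- and $\tau$-transitions of legal
pairs nor, by~(S2), the $\alpha$-transitions of $(x,d)$ if $\alpha$ is not free at
$p$. So the weak must-transitions in~(S3) survive. Free inputs are matched by $e$.
Thus, $\mc{R}$ together with all pairs having $e$ on the right yields a refinement
relation.
\end{proof}

\subsection{Profiles and Annotations}

We now break (S3) into single steps. A \emph{phase} is a pair $(k,0)$ for any
must-transition $k$ of $P$, or $(k,1)$ if the label of $k$ is visible. In phase
$(k,1)$ this label is still to be performed, and in phase $(k,0)$ only internal
steps remain. All phases are called \emph{lazy}, except for $(k,1)$ with $k$ an
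input-transition.

\begin{defi}[Claims]
A \emph{pair claim} is an element of $D^- \times P^-$. A \emph{phase claim} has
the form $\ph{f}{d}$, for a phase $f$ and $d \in D^-$. A \emph{modal claim} has the
form $\dia{a}\Gamma$, for $a \in A_X$ and a set $\Gamma$ of phase claims. We write
$\ph{f}{D'}$ for $\{\ph{f}{d'} \mid d' \in D'\}$. We write $a.\Gamma$ for
$\{\dia{a}\Gamma\}$ if $a \in A_X$, and for $\Gamma$ otherwise. The \emph{local
rules} are:
\medskip

\noindent
\begin{tabular}{@{}lll@{}}
(R1) & $\{(d,p')\} \vdash \ph{(k,0)}{d}$ & if $p'$ is a target of $k$\\
(R2) & $\ph{f}{D'} \vdash \ph{f}{d}$ & if $f$ is lazy and $d \must{\tau} D'$\\
(R3) & $a.(\ph{f}{D'}) \vdash \ph{f}{d}$ & if $f$ is lazy, $a \in L$ and
  $d \must{a} D'$\\
(R4) & $a.(\ph{(k,0)}{D'}) \vdash \ph{(k,1)}{d}$ & if $a$ is the label of $k$ and
  $d \must{a} D'$
\end{tabular}
\medskip

\noindent
We admit only the modal claims occurring in these rules, and the claims
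$\dia{a}\emptyset$ for those $a \in I_X \cap O_D$ that label a transition of $D$.
\end{defi}

\noindent
The number $n$ of claims is $O(\#P \cdot \#D \cdot (1+|L|))$, where $\#$ counts
states and transitions.

Let $\lambda$ label the states in $X^-$ with sets of claims. We define the relation
$x \Vdash \gamma$, read ``$\gamma$ is \emph{derivable} at $x$'', as the least one
that holds whenever $\gamma \in \lambda(x)$ and one of the following applies:
\begin{enumerate}[(D1)]
\item $\gamma$ is a pair claim;
\item $\Gamma \vdash \gamma$, and all claims of $\Gamma$ are derivable at $x$;
\item $\gamma = \ph{f}{d}$ with $f$ lazy, $x \must{\tau} X'$, and $\gamma$ is
  derivable at all $x' \in X'$;
\item $\gamma = \dia{a}\Gamma$, $x \must{a} X'$, and all claims of $\Gamma$ are
  derivable at all $x' \in X'$.
\end{enumerate}
Note that a derivation may only use claims that occur in the labels.

\begin{defi}[Profile, Annotation]
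A \emph{profile} is a set $T$ of claims such that, for all $(d,p) \in T$:
\begin{enumerate}[(P1)]
\item if $d \may{\alpha} d'$, $\alpha \notin A_X$ and $\alpha_L$ is not free at
  $p$, then $T(d')$ meets $\nx_{\alpha_L}(p)$;
\item if $d \may{a}$ and $a \in I_X \cap O_D$, then $\dia{a}\emptyset \in T$;
\item for each must-transition $k$ of $p$, we have $\ph{(k,0)}{d} \in T$ if $k$ is
  labelled $\tau$, and $\ph{(k,1)}{d} \in T$ otherwise;
\item if $c \refs d$ in $D$, then $(c,p) \in T$.
\end{enumerate}
For profiles $T$ and $T'$ and for $a \in A_X$, we write
\begin{itemize}
\item $T \may{\tau} T'$ if $T'(d)$ meets $\May_\tau(p)$ for all $(d,p) \in T$;
\item $T \may{a} T'$ if, for all $(d,p) \in T$, firstly $a \in O_X$ implies
  $d \must{a}$, and secondly $T'(d')$ meets $\nx_{a_L}(p)$ whenever
  $d \may{a} d'$ and $a_L$ is not free at $p$.
\end{itemize}
We write $T \may{i} e$ if $i \in I_X$ and the latter condition holds with
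$\emptyset$ in place of $T'$. An \emph{annotation} of $X$ is a map $\lambda$ from
$X^-$ to profiles, extended by $\lambda(e) = e$, such that $x \may{\alpha} x'$
implies $\lambda(x) \may{\alpha} \lambda(x')$ and such that every claim in
$\lambda(x)$ is derivable at $x$.
\end{defi}

\noindent
The relation $\may{\tau}$ on profiles is reflexive and transitive.

\begin{lem}[Annotations]
\label{lem:ann}
\begin{enumerate}[(i)]
\item If $\lambda$ is an annotation and $(d,p) \in \lambda(x)$, then
  $x \|_L d \refs p$.
\item Every $X$ has an annotation with $(d,p) \in \lambda(x)$ whenever
  $x \|_L d \refs p \ne e$.
\end{enumerate}
\end{lem}

\begin{proof}
For a set $\mc{R}$ of triples, consider the labelling that gives $x$ all phase
claims, all modal claims, and the pair claims $(d,p)$ with $(x,d,p) \in \mc{R}$.
The $\tau$-must-transitions of $X \otimes_L D$ stem from $X$, from $D$ or from a
hidden action. These three kinds correspond to (D3), (R2) and (R3), respectively,
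while (R4) corresponds to the visible must-transitions. Hence, for $k$ labelled
$\alpha$,
\begin{equation}
\label{eq:meaning}
 x \Vdash \ph{(k,0)}{d} \iff (x,d) \in \cl(G_k), \qquad
 x \Vdash \ph{(k,1)}{d} \iff (x,d) \in \Must_\alpha(G_k).
\end{equation}

(i) Let $\mc{R} = \{(x,d,p) \mid (d,p) \in \lambda(x)\}$. An output of $x$ causes
no error by the definition of $\may{a}$ on profiles. An output of $d$ causes none
by (P2) and~(D4). This is~(S1). Condition~(S2) follows from~(P1) if $D$ moves
alone, and from the preservation of may-transitions otherwise. Condition~(S3)
follows from (P3) and~\eqref{eq:meaning}, since enlarging labels preserves
derivations.

(ii) Take the largest $\mc{R}$ of Lemma~\ref{lem:nmi}, and let $\lambda(x)$ be the
set of claims derivable at $x$ under the above labelling. All derivations remain
valid for $\lambda$. Conditions (P1), (P2) and (P3) follow from (S2), (S1) and
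(S3), respectively, and (P4) follows from compositionality. May-transitions are
preserved by (S1) and~(S2).
\end{proof}

\noindent
We next determine which profiles occur in annotations. The method is the usual
elimination of unfulfilled eventualities~\cite{Pra79}, and our terminology follows
the witnesses of~\cite{LV13}.

\begin{defi}[Witness, Grounded Set]
For a set $\mc{N}$ of profiles, let $F(\mc{N})$ be the NMI on $\mc{N} \cup \{e\}$
with the above may-transitions, where each may-transition between profiles is also
a must-transition with a single target. Label each profile by itself. Then
$\mc{N}$ is a \emph{witness} if this labelling is an annotation. It is
\emph{grounded} if all claims in the labels are derivable when (D4) is replaced by
an axiom that accepts every modal claim in a label.
\end{defi}

\noindent
Witnesses are grounded, and both notions are closed under unions. So there is a
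largest witness $\mc{Q}$, and each $\mc{N} \subseteq \mc{Q}$ has a largest grounded
subset $\gr(\mc{N})$. Both are found by repeatedly deleting profiles that contain
an underivable claim.

\begin{lem}[Concrete Witnesses]
\label{lem:wit}
Let $\lambda$ be an annotation of $X$. Then (i)~$\lambda(X^-) \subseteq \mc{Q}$.
Moreover, (ii)~if every $\tau$-must-transition leaving a state of
$V \subseteq X^-$ has a target in $V$, then $\lambda(V)$ is grounded.
\end{lem}

\begin{proof}
We transfer derivations from $x$ to $\lambda(x)$ by induction. Each use of a
transition $x \must{\alpha} X'$ is replaced by
$\lambda(x) \must{\alpha} \{\lambda(x')\}$ for one $x' \in X'$. This shows that
$\lambda(X^-)$ is a witness. For~(ii), we choose $x' \in V$ in~(D3) and replace
(D4) by the axiom.
\end{proof}

\subsection{The Least Upper Bound of All Solutions}

\begin{defi}[Candidate Quotient]
The NMI $Q^*$ has state set $\mc{Q} \cup \{e\}$, the above may-transitions, and the
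following must-transitions:
\medskip

\noindent
\begin{tabular}{@{}lll@{}}
(AMust) & $T \must{a} \{T' \in \mc{Q} \mid T \may{a} T',\ \Gamma \subseteq T'\}$
  & if $\dia{a}\Gamma \in T$\\
(TMust) & $T \must{\tau} \mc{A}$
  & if $\mc{A} \subseteq \May_\tau(T)$ meets every\\
 & & grounded $\mc{N} \subseteq \mc{Q}$ with $T \in \mc{N}$
\end{tabular}
\medskip

\noindent
If $e \in P_0$ or $D_0 = \emptyset$, then $e$ is the only initial state. Otherwise,
$T \in \mc{Q}$ is initial if $T(d)$ meets $P_0$ for all $d \in D_0$.
\end{defi}

\noindent
All target sets are non-empty since $\mc{Q}$ is a witness. In $Q^*$ we have
\begin{equation}
\label{eq:cl}
 \cl(\mc{A}) = \mc{Q} \setminus \gr(\mc{Q} \setminus \mc{A})
 \qquad\text{for all } \mc{A} \subseteq \mc{Q}.
\end{equation}
Indeed, the right-hand side contains $\mc{A}$ and is closed under $\pre_\tau$
by~(TMust). Conversely, let $T \notin \gr(\mc{Q} \setminus \mc{A})$, and let
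$\mc{N} \ni T$ be grounded. As $\may{\tau}$ is a preorder,
$\mc{N} \cap \May_\tau(T)$ is grounded and contains $T$, so it meets $\mc{A}$.
Hence, $T \must{\tau} \mc{A} \cap \May_\tau(T)$.

\begin{thm}[$Q^*$ is the Least Upper Bound]
\label{thm:lub}
(i)~Every solution refines $Q^*$. (ii)~If every solution refines an NMI $Z$, then
$Q^* \refs Z$.
\end{thm}

\begin{proof}
If $e \in P_0$ or $D_0 = \emptyset$, every NMI is a solution and both parts are
trivial. We exclude this case.
\medskip

\noindent
(i) Annotate a solution $X$ as in Lemma~\ref{lem:ann}(ii). Then $\lambda$ preserves
initial states and may-transitions. A transition of $\lambda(x)$ due to~(AMust) is
matched by~(D4). Let $\lambda(x) \must{\tau} \mc{A}$, and put
$V = X^- \setminus \cl(\lambda^{-1}(\mc{A}))$. By Lemma~\ref{lem:wit}(ii),
$\lambda(V)$ is grounded. It does not meet $\mc{A}$, so $x \notin V$ by~(TMust).
Thus, the pairs $(x,\lambda(x))$ form a refinement relation.
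\medskip

\noindent
(ii) Let $\mc{G}$ consist of $(e,e)$ and all pairs $(T,z) \in \mc{Q} \times Z$ such
that every state labelled $T$, in every annotated NMI, refines $z$. We show that
$\mc{G}$ is a refinement relation. To do so, we build one annotated NMI whose
states detect membership in $\mc{G}$.

For each $(T,z) \in (\mc{Q} \times Z) \setminus \mc{G}$, choose an annotated NMI
showing this. Let $Y$ be the disjoint union of these NMIs and $F(\mc{Q})$, with the
universal states identified. Let $Y_T \ne \emptyset$ be its set of states labelled
$T$. The states of $Y$ have \emph{level}~$0$. We extend $Y$ to $X$ by new states
$[T,\mc{N},j]$ of label $T$ and level $j$, for all grounded
$\mc{N} \subseteq \mc{Q}$, $T \in \mc{N}$ and $j \in \{1,2\}$. The new states with
the same $\mc{N}$ and $j$ form the \emph{layer} $(\mc{N},j)$. State $[T,\mc{N},j]$
has
\begin{itemize}
\item an $\alpha$-may-transition to every $x \in X$ with
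  $T \may{\alpha} \lambda(x)$;
\item for each $T \must{a} \mc{B}$ in $Q^*$, an $a$-must-transition to the set of
  all states of level less than $j$ with label in $\mc{B}$;
\item for each $T' \in \mc{N}$ with $T \may{\tau} T'$, a $\tau$-must-transition to
  $Y_T \cup \{[T',\mc{N},j]\}$.
\end{itemize}

This labelling is an annotation, by induction on the level. Modal claims are
derivable by~(D4), using states of lower level. For the other claims we replay the
derivations showing that $\mc{N}$ is grounded. A use of~(D3) for $\gamma \in T$ can
be replayed because $\gamma$ is derivable at all states of $Y_T$.

Every $y \in Y_T$ refines $[T,\mc{N},j]$; these pairs together with the identity
form a refinement relation. Indeed, each may-transition of $y$ is one of
$[T,\mc{N},j]$, each $\tau$-must-transition of the latter has $y$ as a target, and
its visible must-transitions are matched by~(D4) at $y$. By the choice of $Y$ and
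transitivity, we obtain
\begin{equation}
\label{eq:generic}
 [T,\mc{N},j] \refs z \quad\text{if and only if}\quad (T,z) \in \mc{G}.
\end{equation}
If $T$ is initial, then $X$ with initial state $[T,\mc{Q},1]$ is a solution by
Lemma~\ref{lem:ann}(i). Hence, $(T,z) \in \mc{G}$ for some $z \in Z_0$. It remains
to check the refinement conditions for $(T,z) \in \mc{G}$ with $z \ne e$.

Let $T \may{\alpha} T'$. Then $[T,\mc{Q},1]$ has an $\alpha$-may-transition to
$[T',\mc{Q},1]$, or to $e$ if $T' = e$. By~\eqref{eq:generic}, the matching
$z' \in \May_\alpha(z)$ satisfies $(T',z') \in \mc{G}$.

Let $z \must{\alpha} Z'$. Put $S = \down Z' \subseteq X$, and let $\mc{A}$ be the
set of profiles that $\mc{G}$ relates to a state of $Z'$. We have to show
$T \in \Must_\alpha(\mc{A})$, and we know that every new state labelled $T$ is in
$\Must_\alpha(S)$. Observe that a layer disjoint from a set is also disjoint from
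the closure $\cl$ of this set, since each $\tau$-must-transition leaving a state of
the layer has a target in the layer.
\begin{itemize}
\item The set $\mc{N}_1 = \mc{Q} \setminus \cl(\mc{A})$ is grounded
  by~\eqref{eq:cl}. Layer $(\mc{N}_1,1)$ is disjoint from $S$
  by~\eqref{eq:generic}, and hence from $\cl(S)$. If $\alpha = \tau$, this gives
  $T \notin \mc{N}_1$, as required.
\item Let $\alpha$ be visible and $T' \notin \pre_\alpha(\cl(\mc{A}))$. Each
  $\alpha$-must-transition of $T'$ has a target in $\mc{N}_1$. So each
  $\alpha$-must-transition of a state $[T',\mc{N},2]$ has a target in layer
  $(\mc{N}_1,1)$, whence $[T',\mc{N},2] \notin \pre_\alpha(\cl(S))$. If $\alpha$ is
  an input, we are done by considering $[T,\mc{Q},2]$.
\item Let $\alpha$ be an output. The set
  $\mc{N}_2 = \mc{Q} \setminus \Must_\alpha(\mc{A})$ is grounded by~\eqref{eq:cl}.
  By the previous item, layer $(\mc{N}_2,2)$ is disjoint from
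  $\pre_\alpha(\cl(S))$, and hence from $\Must_\alpha(S)$. Thus,
  $T \notin \mc{N}_2$. \qedhere
\end{itemize}
\end{proof}

\begin{thm}[Existence of Quotients]
\label{thm:exist}
A quotient problem has a quotient if and only if $Q^*$ is a solution. In this
case, $Q^*$ is a quotient, and it has at most $2^n+1$ states. In time $2^{O(n)}$
times a polynomial in the size of the problem, one can decide whether a quotient
exists, compute one if so, and decide whether there is one with a single initial
state.
\end{thm}

\begin{proof}
If $Q$ is a quotient, then $Q^* \refs Q$ by Thm.~\ref{thm:lub}(ii), so $Q^*$ is a
solution. If $Q^*$ is a solution, so are its refinements by compositionality, and
$Q^*$ is a quotient by Thm.~\ref{thm:lub}(i).

To test $Q^*$, we compute the largest set $\mc{R}$ of Lemma~\ref{lem:nmi} by
deleting triples that violate (S1)--(S3). The transitions due to~(TMust) need not
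be listed. When computing $\cl$ in $Q^* \otimes_L D$, we account for them by
applying~\eqref{eq:cl}, for each $d$, to the set of all $T$ such that $(T,d)$ has
been found so far. This takes the stated time.

Each pair enters such a closure because of one must-transition. So only $2^{O(n)}$
transitions due to~(TMust) are needed to verify~(S3) for the final $\mc{R}$. If
$Q^*$ is a solution, deleting the others gives a solution $Q'$ with
$Q^* \refs Q'$, that is, an explicitly listed quotient. All quotients refine each
other. Hence, there is one with a single initial state exactly if some initial
state of $Q'$ is refined by all the others.
\end{proof}

\noindent
If $Z$ is finite, the proof of Thm.~\ref{thm:lub}(ii) can be carried out with
finite NMIs only. Restricting both solutions and quotients to finite NMIs therefore
does not change which problems have a quotient.

\section{Divisors That Admit Quotients}
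\label{sec:div}

We now consider problems without hiding, as in~\cite{BFLV16}, and ask for which
divisors the test of Thm.~\ref{thm:exist} always succeeds. If $d \may{i} e$, we can
delete all other $i$-transitions of $d$ without changing any composition: a pair
that could use them is illegal or has its $i$-transitions pruned. We assume that
this has been done and call $D$ \emph{reduced}.

\subsection{The Lattice of a Divisor}

\begin{defi}[Closed Sets, Dependency]
A set $Y \subseteq D^-$ is \emph{closed} if $\down Y = Y = \cl(Y)$. The closed sets
form a lattice $\Lat(D)$. By~\eqref{eq:transfer}, the least closed superset of $S$
is $\overline{S} = \cl(\down S)$. We write $c \le d$ if $c \in \overline{\{d\}}$,
and $c < d$ if additionally $d \not\le c$. States $c$ and $d$ are \emph{equivalent}
if $c \le d \le c$.

We write $c \rhd d$ if $c \not\le d$ and there is a closed set
$Y \supseteq \{s \mid s < d\}$ with $c \notin Y$ and
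$c \in \overline{Y \cup \{d\}}$.
\end{defi}

\noindent
If $c \rhd d$, then $\overline{\{d\}}$ is join-irreducible with lower cover
$\{s \mid s < d\}$. Conversely, every join-irreducible element is generated by one
state. So the cycles of $\rhd$ correspond to those of the \emph{join-dependency
relation} of $\Lat(D)$. A finite lattice is \emph{lower bounded} if and only if
this relation has no cycle; see~\cite[Ch.~II]{FJN95} and, for closure
systems,~\cite{ANR13}. The reader may take acyclicity of $\rhd$ as the definition.
We need the following standard fact about minimal covers.

\begin{lem}
\label{lem:cover}
Let $c \in \overline{S}$ and $c \not\le s$ for all $s \in S$. Then
$c \in \overline{S'}$, where $S'$ is the set of all $d$ such that $c \rhd d$ and
$d \le s$ for some $s \in S$.
\end{lem}

\begin{proof}
Among the $\le$-downward closed subsets of $\{d \mid \exists s \in S.\ d \le s\}$,
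choose a minimal $U$ with $c \in \overline{U}$. Let $d$ be maximal in $U$, and let
$Y$ be the least closed set containing all states of $U$ that are not equivalent to
$d$. By minimality, $c \notin Y$, so $Y$ shows $c \rhd d$. Thus, the maximal states
of $U$ lie in $S'$, and they generate $\overline{U}$.
\end{proof}

\subsection{Characterisation}

\begin{thm}[Quotients and Lower Bounded Lattices]
\label{thm:div}
For a finite reduced NMI $D$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Lat(D)$ is lower bounded.
\item For every choice of initial states of $D$, every quotient problem with
  divisor $D$ and $L = \emptyset$ has a quotient.
\end{enumerate}
If (a) fails, there is a problem without a quotient in which $P$ and $D$ have one
initial state each and $A_X = A_P$.
\end{thm}

\begin{proof}
For a set $W$ of pairs, we write $W_x = \{d \mid (x,d) \in W\}$.
\medskip

\noindent
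``(a)$\Longrightarrow$(b)'': We show that $Q^*$ is a solution, by checking
(S1)--(S3) for $\mc{R} = \{(T,d,p) \mid (d,p) \in T \in \mc{Q}\}$. Conditions (S1)
and~(S2) hold as in Lemma~\ref{lem:ann}(i), using~(AMust) in place of~(D4). For a
must-transition $k$ of $P$, define in $Q^* \otimes D$
\[
 B^{(k,0)} = G_k, \qquad B^{(k,1)} = \pre_a(W^{(k,0)})
 \text{ if $k$ has visible label } a,
\]
where $W^f = \cl(B^f)$ for lazy $f$, and $W^f = B^f$ otherwise. By~(P3), it
suffices to show that $\ph{f}{d} \in T$ implies $(T,d) \in W^f$. We do so in three
steps, first for $f = (k,0)$ and then for $f = (k,1)$.
\medskip

\noindent
\emph{Step 1: If $T$ contains the premises of an instance of (R1) or (R4) with
conclusion $\ph{f}{d}$, then $(T,d) \in B^f$.} This is clear for~(R1). For~(R4),
let $d \must{a} D'$ be the transition used. Let $\mc{B}$ be the target set of the
transition~(AMust) for the premise, or $\mc{B} = \{T\}$ if $a \notin A_X$. All
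profiles in $\mc{B}$ contain $\ph{(k,0)}{D'}$. Hence,
$\mc{B} \times D' \subseteq W^{(k,0)}$ by the result for phase $(k,0)$, and
$(T,d) \in B^f$.

If $f$ is not lazy, only (R4) can derive $\ph{f}{d}$, and we are done. From now on,
$f$ is lazy.
\medskip

\noindent
\emph{Step 2: Each set $W^f_T$ is closed.} We first show
$\down B^f_T \subseteq W^f_T$. For $f = (k,0)$, this is~(P4). For $f = (k,1)$, let
$(T,d) \must{a} \mc{B} \times D' \subseteq W^{(k,0)}$. The set
$U = \bigcap_{T' \in \mc{B}} W^{(k,0)}_{T'}$ is closed and contains $D'$. Thus,
every $c \refs d$ lies in $\cl(\pre_a(U)) \subseteq \cl(B^f_T) \subseteq W^f_T$.

Consequently, $\{(T,d) \mid \down\{d\} \subseteq W^f_T\}$ contains $B^f$. This set
is closed under $\pre_\tau$: for a transition of $Q^*$ this is immediate, and for
$d \must{\tau} D'$ it follows from $\down\{d\} \subseteq \cl(\down D')$. So it
contains $W^f$, which proves the step.
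\medskip

\noindent
\emph{Step 3: If $\ph{f}{d} \in T$ and $c \le d$, then $c \in W^f_T$.} As $\rhd$ is
acyclic, we may assume the statement for all $c'$ with $c \rhd c'$. The set
$\mc{N} = \{T \in \mc{Q} \mid c \notin W^f_T\}$ has a complement that is closed
under $\pre_\tau$, so it is grounded by~\eqref{eq:cl}. Suppose that some
$T \in \mc{N}$ contains a claim $\ph{f}{d}$ with $c \le d$. Choose $T$ and $d$ such
that the derivation of this claim in $F(\mc{N})$, with modal claims as axioms, has
least height. Consider its last rule.
\begin{itemize}
\item It is not~(D3), by minimality.
\item If it is (R1) or~(R4), then $c \in W^f_T$ by Steps 1 and~2.
\item If it is~(R2) for $d \must{\tau} D'$, then $\ph{f}{D'} \subseteq T$ and
  $c \in \overline{D'}$. By minimality, $c \not\le s$ for all $s \in D'$. The set
  $S'$ given by Lemma~\ref{lem:cover} for $D'$ lies in $W^f_T$ by the induction
  hypothesis. So $c \in W^f_T$ by Step~2.
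\end{itemize}
Rule~(R3) does not occur as $L = \emptyset$. This contradicts $T \in \mc{N}$.
Taking $c = d$ completes this direction.
\medskip

\noindent
``(b)$\Longrightarrow$(a)'': Let $d_0 \rhd d_1 \rhd d_2 \rhd \cdots$ run around a
cycle. Let $Y_j$ be a closed set showing $d_j \rhd d_{j+1}$, and put
$Z_j = \overline{\{d_{j+1}\}}$. Then $Y_j \ne Z_j$ and
\begin{equation}
\label{eq:cycle}
 d_j \in \cl(Y_j \cup Z_j), \qquad d_j \notin Y_j \cup Z_j, \qquad
 \{s \mid s < d_{j+1}\} \subseteq Y_j .
\end{equation}
We take $D_0 = \{d_0\}$ and $I_X = A_D$, and $O_X$ consists of a fresh action $b_U$
for each set $U$ among the $Y_j$ and $Z_j$. For $m \ge 0$, the NMI $X^m$ has states
$g_U$ with a may-loop $b_U$, and states $x_0,\dots,x_m$ with
\[
 x_j \must{\tau} \{g_{Y_j}\} \ \ (j \le m), \qquad
 x_j \must{\tau} \{g_{Z_j}, x_{j+1}\} \ \ (j < m), \qquad
 x_m \must{\tau} \{g_{Z_m}\}.
\]
All these states have must-loops for all inputs, and $x_0$ is initial. Since $D$ is
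reduced, all pairs of non-universal states are legal, and the states $g_U \| s$
form a copy of $D$ with additional may-loops $b_U$.

The dividend $P$ consists of these copies, the states $e$ and $\top$, and an
initial state $p_0$. This state has a $\tau$-may-transition to $\top$,
may-transitions to $e$ for all inputs, and the must-transition
$p_0 \must{\tau} P'$, where $P'$ is the set of all $g_U \| s$ with $s \in U$. For
any $X$, let $G(X)$ be the set of all $(x,d)$ such that $x \| d$ refines a state of
$P'$. Then $x \| d \refs p_0$ holds exactly if $(x,d)$ is legal and lies in
$\cl(G(X))$.

Every state of $P'$ can reach transitions for just one of the actions $b_U$. Hence,
$G(X^m)_{x_j} = \emptyset$, as $x_j$ can reach both $b_{Y_j}$ and $b_{Z_j}$.
Moreover, $g_U \| d \refs g_{U'} \| s$ holds exactly if $U = U'$ and $d \refs s$,
whence $G(X^m)_{g_U} = U$.

Let $W = \cl(G(X^m))$. We show $\cl(Y_j \cup Z_j) \subseteq W_{x_j}$ by downward
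induction on $j$. This is clear for $j = m$. For $j < m$, the hypothesis
and~\eqref{eq:cycle} give $Z_j \subseteq W_{x_{j+1}}$, because
$\cl(Y_{j+1} \cup Z_{j+1})$ is closed. The two must-transitions of $x_j$ now give
$Y_j \cup Z_j \subseteq W_{x_j}$. In particular, $d_0 \in W_{x_0}$, so every $X^m$
is a solution.

We now count alternations between the two components. Let $G^0(X) = G(X)$. Obtain
$H^r(X)$ by closing $G^r(X)$ under $\pre_\tau$ for the transitions of $X$ only, and
$G^{r+1}(X)$ by closing $H^r(X)$ under $\pre_\tau$ for those of $D$ only. In $X^m$
we have $G^r_{g_U} = H^r_{g_U} = U$ for all $r$, and we claim that
\[
 G^r_{x_j} \subseteq Y_j \qquad\text{for all } j \le m-r.
\]
This holds for $r = 0$. Assume it for $r$. For $j \le m-r$, we get
$H^r_{x_j} \subseteq Y_j \cup Z_j$, and this set contains no state equivalent to
$d_j$. For $j < m-r$, the set $Z_j \cap H^r_{x_{j+1}}$ therefore consists of states
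$s < d_{j+1}$ and lies in $Y_j$. Hence,
\[
 H^r_{x_j} \subseteq G^r_{x_j} \cup Y_j \cup (Z_j \cap H^r_{x_{j+1}})
 \subseteq Y_j .
\]
As $Y_j$ is closed, the claim follows for $r+1$. In particular,
$(x_0,d_0) \notin G^m(X^m)$.

Suppose that a quotient exists. By Thm.~\ref{thm:exist}, there is a finite one $Q$,
and $\cl(G(Q)) = G^m(Q)$ for some $m$. The state $x_0$ of $X^m$ refines some
$q \in Q_0$, and $(q,d_0) \in G^m(Q)$ since $Q$ is a solution. However,
$x \refs q'$ implies $G^r(Q)_{q'} \subseteq G^r(X^m)_x$ for all $r$, by
compositionality for $r = 0$ and by~\eqref{eq:transfer} in the induction step. This
gives the contradiction $(x_0,d_0) \in G^m(X^m)$.
\end{proof}

\noindent
For an example, let $D^- = \{d_1,d_2,d_3\}$. Each $d_j$ has a must-loop for its own
output $a_j$ and one $\tau$-must-transition whose targets are the other two states.
The closed sets are $\emptyset$, the singletons and $D^-$. Thus,
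$d_1 \rhd d_2 \rhd d_1$, and some finite $P$ has no quotient by $D$. If only $d_1$
keeps its $\tau$-transitions, then $\rhd$ consists of $d_1 \rhd d_2$ and
$d_1 \rhd d_3$, and all quotients exist.

\begin{cor}
\label{cor:nondisj}
If $L = \emptyset$ and every $\tau$-must-transition of $D$ has a single target,
then $Q^*$ is a quotient.
\end{cor}

\begin{proof}
Unions of closed sets are closed, so $\rhd$ is empty.
\end{proof}

\noindent
We conclude this section with a case in which the model of~\cite{BFLV16} need not
be extended at all. It includes the problems treated there, but $P$ may have
$\tau$-transitions and $D$ may be nondeterministic.

\begin{cor}[Single Initial State]
Let $L = \emptyset$, $A_D \subseteq A_X$, $P_0 = \{p_0\}$ and $D_0 = \{d_0\}$.
Assume that $D$ has no $\tau$-transitions and that $d_0$ has at most one
must-transition for each input of $P$. If there is a solution with an initial
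state, then there is a finite quotient with a single initial state.
\end{cor}

\begin{proof}
The case $p_0 = e$ is trivial. Otherwise, Cor.~\ref{cor:nondisj} gives a finite
quotient $Q$ with $\emptyset \ne Q_0 \subseteq Q^-$. In the manner of disjunction
in~\cite{BFLV16}, we add a state $q$ with $q \must{\tau} Q_0$ and with all
input-may-transitions of the states in $Q_0$. For each input $i$ and each choice of
transitions $T \must{i} Q_T$, one for every $T \in Q_0$, we add
$q \must{i} \bigcup_T Q_T$. All states of $Q_0$ refine $q$, so it suffices to show
$q \| d_0 \refs p_0$.

We add $(q,d_0,p_0)$ to the largest set of Lemma~\ref{lem:nmi} for $Q$.
Condition~(S1) holds since $q$ has no outputs and accepts each input accepted by
all $T \in Q_0$. A may-transition of $(q,d_0)$ is either a $\tau$-step to some
$(T,d_0)$, which is matched by $p_0$ itself, or also a transition of some
$(T,d_0)$. This gives~(S2). For outputs and $\tau$, (S3) follows from
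$q \must{\tau} Q_0$. For an input $i$, the pairs $(T,d_0)$ satisfy~(S3) by
transitions to sets $Q_T \times D'$ with the same $D'$, and we use
$q \must{i} \bigcup_T Q_T$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The examples in this section have no inputs, and $X$ and $D$ share no actions.
Parallel composition is then interleaving in both theories.

\begin{thm}[Size of Quotients]
For coprime $m$ and $r$, there are deterministic $D$ and $P$ over fixed alphabets,
with $O(m)$ and $O(r)$ states, such that every quotient has at least $2^{mr}$
states. This holds for MIA and for NMI.
\end{thm}

\begin{proof}
Let $O_X = \{a,b,c\}$. The divisor has outputs $t$ and $z$, states
$0,\dots,m-1$ with $0$ initial, and transitions $j \may{t} (j+1) \bmod m$ and
$0 \may{z} 0$. Call a word \emph{bad} if it has the form
\[
 u\,a\,t\sigma_1\,t\sigma_2 \cdots t\sigma_k\,z
\]
with $u \in O_X^*$, all $\sigma_j \in O_X$, $\sigma_k = c$, and $k$ a positive
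multiple of $r$. A complete deterministic automaton with $O(r)$ states recognises
the bad words. Let $P$ be this automaton without its accepting states and with all
transitions read as may-transitions.

Refining $P$ means having no bad trace, where traces are the visible labels of
may-paths. So $X$ is a solution exactly if none of its traces has an $a$ followed
by a $c$ at a distance divisible by $mr$; for NMI, also $e \notin X_0$ is required.

We apply the fooling-set argument~\cite{Bir92}. For $S \subseteq \{1,\dots,mr\}$,
let $u_S$ and $v_S$ be words of length $mr$. Word $u_S$ has $a$ at the positions in
$S$, word $v_S$ has $c$ at the positions outside $S$, and all other letters are
$b$. Then $u_S v_{S'}$ is a trace of some solution exactly if $S \subseteq S'$. A
quotient is a solution and has all traces of all solutions. It thus has a path for
$u_S v_S$; let $q_S$ be the state reached after $u_S$. If $q_S = q_{S'}$, then
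$u_S v_{S'}$ and $u_{S'} v_S$ are traces, too, whence $S = S'$.
\end{proof}

\noindent
Call a problem \emph{solvable} if it has a solution with an initial state. We use
the result of Antonik et al.~\cite{AHL10} that the following is EXPTIME-complete:
given finite $\tau$-free MTSs $M_1,\dots,M_k$ over an alphabet $\Sigma$, is there a
labelled transition system that implements all of them under modal refinement?

\begin{thm}[Complexity]
(a)~Solvability of finite problems is EXPTIME-complete, for MIA and for NMI.
(b)~Existence of a quotient is EXPTIME-complete for NMI with hiding.
\end{thm}

\begin{proof}
A problem is solvable exactly if $P/D$ or $Q^*$, respectively, has an initial
state. For NMI, this follows from Thm.~\ref{thm:lub}(i) and from
Lemma~\ref{lem:ann}(i) applied to $F(\mc{Q})$. Together with
Thm.~\ref{thm:exist}, this gives the upper bounds. It also shows that solvable
problems have finite solutions with an initial state.

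(a) Let $m_j$ be the initial state of $M_j$, and $O_X = \Sigma$. The divisor has
initial state $d_0$ and transitions $d_0 \may{c_j} d_1$ for fresh outputs
$c_1,\dots,c_k$. The dividend consists of the $M_j$, a state $u$ with may-loops for
all outputs, and an initial state $p_0$ with $p_0 \may{c_j} m_j$ for all $j$ and
$p_0 \may{\sigma} u$ for all $\sigma \in \Sigma$. A common implementation of the
$M_j$ is a solution.

Conversely, if $x$ is an initial state of a solution, then its composition with
$d_1$ refines every $m_j$. Define a transition system on the states of the
composition, with a $\sigma$-transition from $y$ to each $y' \in \May_\sigma(y)$,
for $\sigma \in \Sigma$. Since $M_j$ has no $\tau$-transitions, $\refs$ is a modal
refinement from this system to $M_j$. So there is a common implementation.

(b) Add fresh outputs $a$ and $b$ to $X$, and let $L = \{a\}$. Add
$p_0 \must{b} \{u\}$, as well as $b$-may-transitions to $u$ from $u$ and from all
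states of the $M_j$. If there is no common implementation, the problem is
unsolvable as in~(a), and an NMI without initial states is a quotient.

Otherwise, take a common implementation. Let $x_0$ be a fresh copy of its initial
state with an additional $b$-must-transition to a state without transitions, and
let $x_{r+1} \must{a} \{x_r\}$. Each $x_r$ is the initial state of a solution. In
any NMI $X$, define $B_0 = \cl(\pre_b(X))$ and
$B_{r+1} = \cl(B_r \cup \pre_a(B_r))$. By~\eqref{eq:transfer} and induction, a
state refining a state in $B_r$ is itself in $B_r$. If a quotient existed, there
would be a finite one, and its initial states would all lie in one $B_r$ because of
$p_0 \must{b} \{u\}$. But $x_{r+1} \notin B_r$.

Thus, a quotient exists exactly if there is no common implementation, and EXPTIME
is closed under complement.
\end{proof}

\section{Conclusions and Future Work}

We strengthened the compositionality theorem for MIA~\cite{LV13} to the existence
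of an adjoint. With sets of initial states, finite MIAs are closed under quotient,
and the exponential cost is unavoidable. For NMI~\cite{BFLV16}, closure under
quotient fails in general. There, the solutions always have a finite least upper
bound, the existence of a quotient is decidable, and lower boundedness of $\Lat(D)$
characterises the divisors for which a quotient always exists when nothing is
hidden.

Two questions remain open. With hiding, we decide each individual problem but have
no characterisation of divisors like Thm.~\ref{thm:div}. Also, our hardness proof
for the existence of quotients uses hiding, and we have not determined the exact
complexity without it. Beyond this, it would be useful to carry the constructions
over to Fendrich and L\"uttgen's extension of NMI by explicit error
states~\cite{FL19}.

\end{document}
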